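\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Sone}{{\mathbb S}^1}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\dd}{{\mathbb D}}
\newcommand{\bdd}{\overline{\mathbb D}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\sharc}{\operatorname{ShArc}}
\newcommand{\link}{\operatorname{link}}
\newcommand{\qtq}[1]{\quad\mbox{#1}\quad}

\begin{document}

\title{Short arcs and the universal cover of the link}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Nash \cite{nash} asked how the families of arcs through a singular point are
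related to the exceptional divisors of a resolution. For surfaces the answer is
in \cite{FP12}. Koll\'ar and N\'emethi \cite{KN} considered holomorphic arcs that
meet the singular point just once. They proved that, on a normal surface, such
an arc is determined up to deformation by the free homotopy class of its
boundary; see \cite{FP18} for a survey. Their proof, the only one that we know
of, compares conjugacy classes in explicit presentations of the fundamental
group of the link. It treats Seifert links, cusps and the remaining graph
manifolds separately.

This note gives a shorter proof, which needs no presentation and handles these
three classes together. Two arcs with homotopic boundaries give two fibers of
the universal cover of the link that are preserved by the same deck
transformation. Along the path between these fibers, the multiplicities of the
transformation form a convex sequence. This forces the path to stay over a
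single exceptional curve.

\section{Short arcs on surface singularities}

\begin{defn}[Short arcs]
Let $\dd\subset\CC$ be the open unit disk, $X$ a complex space and $Z\subset X$ a
closed subset. Following \cite{KN}, a {\it short arc} is a map $\phi:\bdd\to X$,
holomorphic in a neighborhood of $\bdd$, such that $\phi(t)\in Z$ exactly when
$t=0$. With the topology of uniform convergence these form a space
$\sharc(Z\subset X)$.

To {\it shrink} $\phi$ is to replace it by $t\mapsto\phi(\rho t)$ for some
$0<\rho\leq 1$. This does not change its path component.
\end{defn}

\begin{say}[The winding number map]\label{w.say}
Let $(0\in X)$ be a normal isolated singularity of dimension $\geq 2$ and $U$ a
small conical neighborhood of $0$. Then $U\setminus\{0\}$ retracts to the link.
Shrink a short arc $\phi$ into $U$ and let $w(\phi)$ be the free homotopy class
of its boundary loop. This is independent of $U$ and locally constant in $\phi$,
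so it defines the {\it winding number map}
$$
w:\pi_0\bigl(\sharc(0\in X)\bigr)\to
\pi_1\bigl(\link(0\in X)\bigr)/(\mbox{conj}).
$$
A whole path of short arcs can be shrunk into $U$, by compactness. Hence the
path components do not depend on the representative $X$ of the germ.
\end{say}

We prove the main theorem of \cite{KN}.

\begin{thm}[{\cite[Thm.~6]{KN}}]\label{main.thm}
For every normal surface singularity $(0\in X)$, the map $w$ is injective.
\end{thm}

The same argument gives the list of the components. For quotient singularities
this is Proposition \ref{quot.prop}. Otherwise let $f:(E\subset Y)\to(0\in X)$ be
the minimal dlt modification, which we recall in Paragraph \ref{dlt.say}. A point
of the exceptional curve $E$ is either a node, where $Y$ is smooth, or a
{\it point of order} $m\geq1$, where $Y$ is a quotient by a cyclic group of
order $m$.

\begin{thm}[{\cite[Par.~36, Thm.~37]{KN}}]\label{list.thm}
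Let $(0\in X)$ be a normal surface singularity that is not a quotient
singularity. Then $f$ induces a bijection
$$
\pi_0\bigl(\sharc(E\subset Y)\bigr)\to\pi_0\bigl(\sharc(0\in X)\bigr).
$$
Both sets are indexed by the following {\rm labels:}
\begin{enumerate}
\item $(p,a,b)$, where $p$ is a node and $a,b\in\ZZ_{>0}$ are attached to its
two branches;
\item $(p,b)$, where $p$ has order $m\geq2$ and $b\in\frac1m\ZZ_{>0}\setminus\ZZ$;
\item $(E_i,b)$, where $E_i$ is an irreducible component of $E$ and $b\in\ZZ_{>0}$.
\end{enumerate}
\end{thm}

\begin{say}[The method of the proof]
A short arc gets a label from its center on $E$ and its multiplicities along the
branches of $E$. Arcs with the same label are joined by explicit paths. The
task is to recover the label from $w$.

We view the link as a space $L$ over $E$ whose fibers are circles and tori. Its
universal cover is a tree of blocks, each lying over a component of $E$. A deck
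transformation that preserves a fiber has a pair of multiplicities there. From
one invariant fiber of a block to another, this pair changes by the rule
$$
(a,b)\mapsto(-a,\ b+ca)\qtq{where} c\geq2.
$$
The multiplicities of an arc are positive, and the rule shows that positivity,
once lost, is never regained. This replaces the presentations, the conjugacy
theorems for graphs of groups and for free products, and the continued fractions
of \cite[Secs.~8--9]{KN}. For quotient singularities, moving one coordinate at a
time replaces the general position arguments of \cite[Sec.~4]{KN}.

The choice of $Y$, the labels and the equivariant lifting of arcs are ideas of
\cite{KN}. So is the use of positivity along a chain of rational curves, which
appears there in the proof of Theorem~53. No result of that paper is assumed.
The model of $L$ is the real oriented blow-up, as in \cite{acampo}. Reading off
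the loop of an arc from its contact orders is standard; see for instance
\cite[Sec.~2]{JKLT}. The tree of blocks is the usual picture of Bass--Serre
theory \cite{SW}. For a curve in a rational chain, the rule above is Mumford's
relation \cite{mumford}. For a hyperbolic block it is the familiar fact behind
the acylindricity of the torus decomposition; compare \cite{WZ}.

Apart from resolution and the negative definiteness of the exceptional curve, we
quote only two classical facts on quotient singularities (Paragraph
\ref{dlt.say}) and the uniformization of orbifold Riemann surfaces (Paragraph
\ref{blocks.say}).
\end{say}

\begin{say}[Description of the sections]
Section \ref{sec.quot} settles quotient singularities. Section \ref{sec.dlt}
constructs $Y$ and Section \ref{sec.arcs} connects arcs with the same label. The
main step is in Section \ref{sec.cover}, which ends with the proof of Theorems
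\ref{main.thm} and \ref{list.thm}. Section \ref{sec.open} recalls two questions
that the method does not answer.
\end{say}

\section{Quotient singularities}\label{sec.quot}

The following is \cite[Thm.~8]{KN}. The trivial group is allowed.

\begin{prop}\label{quot.prop}
Let $n\geq2$ and let $G\subset\GL(n,\CC)$ be a finite group that acts freely on
$\CC^n\setminus\{0\}$. Then
$w:\pi_0\bigl(\sharc(0\in\CC^n/G)\bigr)\to G/(\mbox{\rm conj})$ is a bijection.
\end{prop}

Proof. Let $g\in G$ have order $m$ and set $\epsilon=e^{2\pi i/m}$. Choose
coordinates such that $g=\operatorname{diag}(\epsilon^{k_1},\dots,\epsilon^{k_n})$
with all $k_j>0$. If $w(\phi)=[g]$ then, over the punctured disk,
$s\mapsto\phi(s^m)$ has a lift $\psi$ to $\CC^n\setminus\{0\}$ that satisfies
$$
\psi(\epsilon s)=g\,\psi(s).
\eqno{(\ref{quot.prop}.1)}
$$
It extends holomorphically by $\psi(0)=0$. Conversely, a short arc $\psi$ on
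$(0\in\CC^n)$ that satisfies (\ref{quot.prop}.1) descends to a short arc of class
$[g]$. One such $\psi$ is $(s^{k_1},\dots,s^{k_n})$, and it suffices to join
every other one to it.

Some coordinate of $\psi$, say $\psi_1$, is not identically zero. After
shrinking, it vanishes only at $0$. Keep $\psi_1$ fixed and move every other
$\psi_j$ linearly to $s^{k_j}$. Then move $\psi_1$ linearly to $s^{k_1}$. Both
moves preserve (\ref{quot.prop}.1) and the condition $\psi(0)=0$. The arcs stay
short because of the first coordinate during the first move, and because of the
second coordinate during the second. \qed

\section{Minimal dlt modifications}\label{sec.dlt}

\begin{say}[Construction of $Y$]\label{dlt.say}
We use the construction of \cite[Par.~35]{KN}. Take a resolution of the normal
surface singularity $(0\in X)$ whose reduced exceptional curve $E'$ has only
nodes. Its components may be singular. Contracting a smooth rational $(-1)$-curve
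that meets the rest of $E'$ in at most two points keeps $E'$ nodal. We may thus
assume that there is no such curve.

A {\it tail} is a chain of smooth rational curves that meets the rest of $E'$ in
exactly one point, which lies on an end curve of the chain. Its {\it determinant}
is the absolute value of the determinant of its intersection matrix. The
following facts are classical; see \cite[\S2]{bri}, \cite[Sec.~4.1]{KM} and
\cite[Sec.~3.3]{kol}.
\begin{enumerate}
\item Assume that $E'$ is empty, or a chain of smooth rational curves, or a
smooth rational curve with three tails whose determinants satisfy
$\sum 1/m_j>1$. Then $(0\in X)\cong(0\in\CC^2/G)$ with $G$ as in Proposition
\ref{quot.prop}.
\item A tail of determinant $m$ can be contracted to a point of the form
(\ref{dlt.say}.4) below. Here $m\geq2$, with equality only for a single
$(-2)$-curve.
\end{enumerate}

From now on $(0\in X)$ is not a quotient singularity. Then $E'$ is not a chain of
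smooth rational curves, so its maximal tails are disjoint. Contracting them gives
the {\it minimal dlt modification} $f:(E\subset Y)\to(0\in X)$. Every point of $E$
is the origin of a chart with coordinates $(x,y)$, either of the form
$$
\bigl((xy=0)\subset\dd^2\bigr)
\eqno{(\ref{dlt.say}.3)}
$$
or of the form
$$
\bigl((y=0)\subset\dd^2\bigr)/\mu_m,\qquad
\zeta\cdot(x,y)=(\zeta^qx,\zeta y),\quad (q,m)=1.
\eqno{(\ref{dlt.say}.4)}
$$
These are the nodes and the points of order $m\geq1$.

Let $C$ be the normalization of a component $E_i$ of $E$. The charts make $C$ an
orbifold, with cone points of orders $m_j\geq2$. Its normal bundle $N_C$ is an
orbifold line bundle with fiber coordinate $y$. The degree of $N_C$ is $(E_i^2)$
minus twice the number of nodes of $E_i$. Let $C^\circ\subset C$ be the complement
of the $n$ points that lie over nodes of $E$. If $C$ has genus $g$, then
$C^\circ$ has orbifold Euler characteristic
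$$
\chi=2-2g-n-\textstyle\sum_j\bigl(1-\frac1{m_j}\bigr).
$$
\end{say}

\begin{lem}\label{chi.lem}
We have $\chi\leq0$. If $\chi=0$ and $n>0$, then there is an orbifold covering
$\PP^1\to C$ of degree $1$ or $2$ under which $C^\circ$ pulls back to $\CC^*$ and
$N_C$ pulls back to $\OO(-c)$ for some $c\geq2$.
\end{lem}

Proof. Suppose that $\chi>0$. Then $g=0$ and $n\leq1$. If $n=1$ then $C$ has at
most one cone point, so it is part of a tail of $E'$ and would have been
contracted. If $n=0$ then $E=C$, and there are either at most two cone points, or
three with $\sum1/m_j>1$. This is excluded by (\ref{dlt.say}.1).

If $\chi=0$ and $n>0$ then $g=0$, and there are two possibilities.

In the first, $n=2$ and there are no cone points. We take the identity map. If
$E_i$ is smooth then $c=-(E_i^2)\geq2$ by the choice of $E'$. If $E_i$ has a node
then $c=2-(E_i^2)\geq3$.

In the second, $n=1$ and there are two cone points, both of order 2. We take the
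double cover branched at them, so $c=-2(E_i^2)$. The birational transform
$E_i'\subset E'$ meets two contracted $(-2)$-curves. Hence the negative number
$(E_i^2)=(E_i'^{\,2})+\frac12+\frac12$ is an integer, and $c\geq2$. \qed

\section{Arcs on the dlt modification}\label{sec.arcs}

\begin{say}[The label of an arc]\label{label.say}
Since $f$ is proper and an isomorphism over $X\setminus\{0\}$, composing with $f$
is a continuous bijection $\sharc(E\subset Y)\to\sharc(0\in X)$. We use the same
letter for corresponding arcs. Let $p\in E$ be the {\it center} $\phi(0)$ of a
short arc $\phi$, and shrink $\phi$ into the chart at $p$. If $p$ is a node then
$$
\phi(t)=\bigl(t^ae^{u(t)},\ t^be^{v(t)}\bigr)\qtq{with} a,b\in\ZZ_{>0}.
\eqno{(\ref{label.say}.1)}
$$
If $p$ has order $m$, set $t=s^m$ and $\epsilon=e^{2\pi i/m}$. Then $\phi$ lifts
to a map $\bigl(x(s),y(s)\bigr)$ into $\dd^2$, on which $s\mapsto\epsilon s$ acts
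by some $\zeta\in\mu_m$. If $y$ vanishes to order $k$, its leading term shows that
$\zeta=\epsilon^k$. So the lift is
$$
\bigl(x(s),\ s^ke^{v(t)}\bigr)\qtq{with}
x(0)=0,\quad x(\epsilon s)=\epsilon^{qk}x(s),
\eqno{(\ref{label.say}.2)}
$$
and we set $b=k/m>0$. The numbers $a,b$ in the first case, and $b$ in the second,
are the {\it multiplicities} of $\phi$ along the branches of $E$ at $p$.

The {\it label} of $\phi$ is $(p,a,b)$ in the first case. In the second case it is
$(p,b)$ if $b\notin\ZZ$, and $(E_i,b)$ if $b\in\ZZ$ and $p\in E_i$.
\end{say}

\begin{lem}\label{path.lem}
The arcs with a given label form a nonempty, path connected subset of
$\sharc(E\subset Y)$.
\end{lem}

Proof. Fix the center $p$ and the multiplicities. By the maximum principle, the
formulas (\ref{label.say}.1--2) define a short arc in the chart exactly when
$\Re u<0$ and $\Re v<0$, respectively $|x|<1$ and $\Re v<0$. The pairs $(u,v)$,
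respectively $(x,v)$, that satisfy these conditions form a nonempty convex set.
So arcs with the same center and multiplicities are joined by a path.

For a label $(E_i,b)$ we must also move the center within $C^\circ$. In the chart
(\ref{dlt.say}.4), the arcs $t\mapsto(x_0,t^b/2)$ with $x_0\in\dd$ have
multiplicity $b$, and their centers fill a neighborhood of $p$ in $C^\circ$. Thus
the path component is a locally constant function of $p\in C^\circ$. Since
$C^\circ$ is connected, it is constant. \qed

\begin{say}[The link over $E$]\label{link.say}
In the chart (\ref{dlt.say}.4) replace $y$ by its polar coordinates
$(|y|,\arg y)\in[0,1)\times\Sone$. The action of $\mu_m$ becomes free. In the chart
(\ref{dlt.say}.3) do the same with both $x$ and $y$. The new charts glue, since
the equation of a branch of $E$ is unique up to a unit. We get a proper map
$\hat Y\to Y$, where $\hat Y$ is a topological manifold with interior
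$X\setminus\{0\}$. Its boundary $L$ is the preimage of $E$. This is the plumbing
model of the link.

The fiber $L_p$ over a node $p$ is a torus with coordinates $(\arg x,\arg y)$.
Over a point of order $m$ it is the circle $\Sone/\mu_m$ with coordinate $\arg y$.
The {\it multiplicities} of a loop in $L_p$ along the branches $(x=0)$ and $(y=0)$
of $E$ are the total changes of these coordinates, divided by $2\pi$. They
identify $\pi_1(L_p)$ with $\ZZ^2$, respectively with $\frac1m\ZZ$.

By (\ref{label.say}.1--2), the loops $\theta\mapsto\phi(\rho e^{i\theta})$ converge
uniformly in $\hat Y$ as $\rho\to0$. The limit is a loop $\ell_\phi$ in the fiber
over the center, with the same multiplicities as $\phi$. A small punctured
conical neighborhood of $0\in X$ lies in a collar of $L$, and the collar retracts
to $L$. Therefore
$$
w(\phi)=w(\phi')\quad\Longrightarrow\quad
\ell_\phi\mbox{ and }\ell_{\phi'}\mbox{ are freely homotopic in }L.
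\eqno{(\ref{link.say}.1)}
$$
\end{say}

\section{The universal cover of the link}\label{sec.cover}

\begin{say}[Blocks]\label{blocks.say}
Cut $L$ along the tori over the nodes. We get one piece $L_C$ for each $C$. It is
the circle bundle of $N_C$, pulled back to the bordered orbifold $\hat C$ that is
obtained from $C^\circ$ by adding a circle of directions at each puncture.

Since $\chi\leq0$, the uniformization theorem gives $C^\circ=\Omega/\Gamma$ as
orbifolds, where $\Gamma$ is a properly discontinuous group of automorphisms of
$\Omega$. Here $\Omega$ is the upper half plane $\HH$ if $\chi<0$, and $\CC$ if
$\chi=0$. In the first case the lifts of the punctures correspond bijectively and
equivariantly to the parabolic fixed points in $\partial\HH$, and the stabilizer
of such a point is generated by a parabolic element; see \cite[Sec.~IV.9]{FK}.

So the universal cover $\hat\Omega$ of $\hat C$ is $\Omega$ with some boundary
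lines added. If $\Omega=\HH$, there is one line for each parabolic fixed point.
If $\Omega=\CC$, there are none when $n=0$, and two when $n>0$ by Lemma
\ref{chi.lem}. The circle bundle becomes trivial over the contractible surface
$\hat\Omega$. Hence the universal cover of $L_C$ is
$$
B=\hat\Omega\times\RR,
$$
and its boundary components are planes. We call $B$ a {\it block.} The deck group
of $B\to L_C$ maps onto $\Gamma$. The kernel is generated by the translation $h$ of
$\RR$ that increases $\arg y$ by $2\pi$.

Start with one block. Each of its boundary planes is the universal cover of a
torus $L_p$. Along this plane attach a new copy of the block that covers the piece
on the other side of $L_p$. Repeat this at all new boundary planes, indefinitely.
The result $\tilde L$ is a covering of $L$, and it is simply connected by van
Kampen's theorem. Thus $\tilde L$ is the universal cover. By construction, its
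blocks are the vertices of a tree whose edges are the planes.
\end{say}

\begin{defn}[Fibers and positivity]
A {\it fiber} of $\tilde L$ is a connected component $F$ of the preimage of some
$L_p$. It is either a plane, which lies in two blocks, or a line $\{z\}\times\RR$
with $z\in\Omega$, which lies in one block. So the blocks that contain $F$
correspond to the branches of $E$ at $p$.

As $F$ is simply connected, its stabilizer in the deck group of $\tilde L\to L$ is
canonically the abelian group $\pi_1(L_p)$. Thus a deck transformation $\gamma$
that preserves $F$ has a multiplicity at $F$ along each block that contains $F$.
We call $\gamma$ {\it positive at $F$} if it preserves $F$ and these
multiplicities are $>0$.

For $F\subset B$, the {\it coordinates} of $\gamma$ at $(F,B)$ are the pair $(a,b)$,
where $b$ is the multiplicity along $B$. If $F$ is a plane then $a$ is the
multiplicity along the other block. If $F$ is a line then $a=0$.
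\end{defn}

\begin{lem}\label{cross.lem}
Let $\gamma$ be a deck transformation that preserves a block $B$ and two distinct
fibers $F,F'\subset B$. Let $(a,b)$ be its coordinates at $(F,B)$. Then $b\in\ZZ$,
and its coordinates at $(F',B)$ are
$$
(-a,\ b+ca)\qtq{for some} c\geq2.
$$
\end{lem}

Proof. Let $\bar\gamma\in\Gamma$ be the image of $\gamma|_B$. If $\bar\gamma=1$
then $\gamma|_B=h^k$ for some $k\in\ZZ$. Its coordinates are $(0,k)$ at every fiber
of $B$, so any $c$ will do. Assume that $\bar\gamma\neq1$.

If $\Omega=\HH$, then $F$ and $F'$ give two distinct fixed points of $\bar\gamma$,
each of them a point of $\HH$ or a parabolic fixed point. So $\bar\gamma$ is
elliptic or parabolic. This is impossible, since such an element fixes only one
point of $\HH\cup\partial\HH$.

Thus $\Omega=\CC$. If $\bar\gamma$ fixed a point of $\CC$, it would be a rotation of
finite order. It would then fix no other point. Nor would it preserve a boundary
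line, since the stabilizer of such a line is infinite cyclic. Hence $F$ and $F'$
are the two boundary planes of $B$.

By Lemma \ref{chi.lem}, $B\to L_C$ factors through the circle bundle $M$ of
$\OO(-c)$ over the annulus $0\leq|x|\leq\infty$. The planes $F,F'$ cover the two
boundary tori of $M$. Each of these tori maps homeomorphically onto a fiber of
$L\to E$, because $\PP^1\to C$ is a local isomorphism at $0$ and $\infty$. In
particular $\gamma|_B$ lies in $\pi_1(M)\cong\ZZ^2$. Its coordinates are the
degrees of $(\arg x,\arg y)$ at one end and of $(\arg x',\arg y')$ at the other,
where
$$
x'=x^{-1},\qquad y'=x^cy
$$
is the transition between the two standard charts of $\OO(-c)$. This gives the
formula. \qed

\begin{prop}\label{key.prop}
Let $\gamma$ be positive at two distinct fibers $F,F'$. Then $F$ and $F'$ are lines
in the same block, and the multiplicities of $\gamma$ at $F$ and at $F'$ are the
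same integer.
\end{prop}

Proof. The blocks that contain $F$ span a vertex or an edge of the tree, and so do
those that contain $F'$. These two subtrees share at most one vertex. So there is
a unique shortest path of blocks $B_1,\dots,B_r$ with $F\subset B_1$ and
$F'\subset B_r$, where $r\geq1$. Set
$$
F_0=F,\qquad F_i=B_i\cap B_{i+1}\quad(0<i<r),\qquad F_r=F'.
$$
By uniqueness, $\gamma$ preserves every $B_i$ and every $F_i$. By minimality,
$F_{i-1}\neq F_i$.

Write the coordinates of $\gamma$ at $(F_0,B_1)$ as $(a_0,-a_{-1})$. Positivity at
$F$ gives $a_{-1}<0\leq a_0$. Lemma \ref{cross.lem} takes us from $(F_{i-1},B_i)$
to $(F_i,B_i)$, and passing on to $(F_i,B_{i+1})$ interchanges the two coordinates.
By induction, the coordinates at $(F_i,B_i)$ are
$$
(-a_{i-1},\ a_i),\qtq{where} a_i=c_ia_{i-1}-a_{i-2}\qtq{and} c_i\geq2.
$$
If $a_{i-1}\geq0$ then $a_i-a_{i-1}\geq a_{i-1}-a_{i-2}$. Hence
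$$
0\leq a_0<a_1<\cdots<a_r.
$$
On the other hand, positivity at $F'$ gives $-a_{r-1}\geq0$. Therefore $r=1$ and
$a_0=0$, and $\gamma$ has coordinates $(0,-a_{-1})$ at both $(F,B_1)$ and
$(F',B_1)$. At a plane, positivity would make the first coordinate nonzero, so
both fibers are lines. Finally $-a_{-1}\in\ZZ$ by Lemma \ref{cross.lem}. \qed

\begin{say}[Proof of Theorems \ref{main.thm} and \ref{list.thm}]
By Paragraph \ref{w.say} and Proposition \ref{quot.prop} we may assume that
$(0\in X)$ is not a quotient singularity.

Let $w(\phi)=w(\phi')$. By (\ref{link.say}.1) there is a free homotopy from
$\ell_\phi$ to $\ell_{\phi'}$ in $L$. It lifts to a map
$$
H:\RR\times[0,1]\to\tilde L\qtq{with} H(\theta+2\pi,\tau)=\gamma H(\theta,\tau)
$$
for some deck transformation $\gamma$. The two boundary lines are mapped into
fibers $F$ and $F'$ over the centers of $\phi$ and $\phi'$. These fibers are
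preserved by $\gamma$, and its multiplicities there are those of $\phi$ and
$\phi'$. So $\gamma$ is positive at both.

If $F=F'$ then the arcs have the same center and the same multiplicities. If
$F\neq F'$ then, by Proposition \ref{key.prop}, their centers lie on the same
$C^\circ$ and their multiplicities are the same integer. In both cases $\phi$ and
$\phi'$ have the same label.

By Lemma \ref{path.lem}, arcs with the same label lie in one component of
$\sharc(E\subset Y)$. Arcs in one component of $\sharc(E\subset Y)$ lie in one
component of $\sharc(0\in X)$, and such arcs have the same image under $w$. We
have closed a circle of implications, so these four equivalence relations on short
arcs coincide. Every label occurs, by Lemma \ref{path.lem}. This proves both
theorems. \qed
\end{say}

\begin{rem}
When the covering in Lemma \ref{chi.lem} has degree 2, some deck transformation
interchanges the two boundary planes of the block. The classes $(a,b)$ and
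$(-a,b+ca)$ of the boundary torus are then conjugate in $\pi_1(L_C)$. So this
piece is an exception to \cite[Thm.~51]{KN} as stated in the preprint. The main
theorem is not affected, as the proof above shows.
\end{rem}

\section{Open problems}\label{sec.open}

The argument leaves two questions of Koll\'ar and N\'emethi untouched. The first
is whether $\sharc(E\subset Y)\to\sharc(0\in X)$ is a homeomorphism
\cite[Rem.~38]{KN}. We see only that the label is locally constant on
$\sharc(0\in X)$.

The second is whether $w$ remains injective on the components of the space of arcs
that may pass through $0$ several times \cite[Sec.~11]{KN}. The boundary of such an
arc is a product of elements, each positive at some fiber. The product need not
preserve any fiber, so Proposition \ref{key.prop} does not apply.

\end{document}
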